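# Damped finite-time singularity of an extended system driven by noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a field on a ring, or a finite set of diffusively coupled variables, subject to linear damping, a singular attractive force, and white noise. The singularity occurs when the field first touches zero anywhere. For weak damping we prove the asymptotic form of the first-passage-time distribution, including its amplitude, across the cross-over from power law to exponential decay. For a logarithmic potential the scaling exponent grows linearly with the size of the system. For every stronger power law singularity it equals 3/2. For arbitrary damping we determine the weak noise decay rate up to a vanishing error. It contains a zero-point term to which all spatial modes contribute.

## I. Introduction

Noise turns the time at which a solution becomes singular into a random variable. In problems such as the pinching of a liquid thread the unknown is a field, and it is enough for the field to vanish at one point. The solvable models, however, retain only one variable. This raises the question of how their predictions change when the other degrees of freedom are restored.

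Fogedby and Poutkaradze [1] considered the force $-\lambda/2x^{1+\mu}$ with white noise of strength $\Delta$. For $\mu=0$ they found a first-passage-time distribution $W(t)\sim t^{-3/2-\lambda/2\Delta}$; see also Bray [2]. They proposed two extensions, to damping and to several coupled variables. Fogedby [3] carried out the first for $\mu=0$. His exact solution crosses over at $t\sim1/\gamma$, where $\gamma$ is the damping constant, to an exponential decay with rate $\gamma(1+\lambda/\Delta)$.

The theory of one variable has since been extended to power law drifts [4], time dependent logarithmic potentials [5], and Markov chains with asymptotically vanishing drift [6]. Lo and Wade [7] treat recurrence and passage-time moments for such chains with finitely many internal states. For extended systems there are studies of first passage in linear chains and interfaces [8], and of whether a heat equation with a repulsive singular drift reaches zero [9]. We are not aware of a result on the tail of the singularity time for an attracted field.

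Here we carry out both extensions together, for all $\mu\ge0$. The model is

$$\partial_tu=-Au-f(u)+\eta,\qquad f(u)=\gamma u+g(u),\qquad g(u)=\frac{\lambda}{2u^{1+\mu}},\tag{1.1}$$

with $\lambda>0$ and $\gamma\ge0$. Space is either a ring of length $L$, with $A=-D\nabla^2$, or a connected graph with $L$ sites and Laplacian $A$. The noise is white in space and time, with strength $\Delta$. The eigenvalues of $A$ are $0=a_0<a_1\le a_2\le\dots$. The initial profile $u_0$ is continuous and strictly positive.

Let $\tau$ be the first time at which $\min u=0$, and put $S(t;u_0)=\mathbf P(\tau>t)$ and $W=-dS/dt$. Define

$$\varepsilon=\frac\Delta L,\qquad \lambda_0=\begin{cases}\lambda,&\mu=0\\0,&\mu>0\end{cases},\qquad \nu=\frac12+\frac{\lambda_0L}{2\Delta},$$

$$\Psi(t)=\frac{(2\varepsilon t_\gamma)^{-\nu}}{\Gamma(1+\nu)},\qquad t_\gamma=\frac{e^{2\gamma t}-1}{2\gamma},\tag{1.2}$$

with $t_\gamma=t$ for $\gamma=0$. We prove two results.

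**Result 1 (decay rate).** *For $\gamma>0$ the limit $E=-\lim_{t\to\infty}t^{-1}\log S$ exists and is independent of $u_0$. Let $f_*=f(u_*)$ be the minimum of $f$, and let $\kappa=\gamma^2(2+\mu)^2/(1+\mu)$. As $\Delta\to0$,*

$$E=\frac{Lf_*^2}{2\Delta}+\frac12\sum_{k\ge0}\Big(\sqrt{a_k^2+\kappa}-a_k\Big)+o(1).\tag{1.3}$$

**Result 2 (cross-over).** *There are an amplitude $h(u_0)>0$ and constants $\alpha,\sigma,C>0$, all independent of $t$ and $\gamma$, such that for sufficiently small $\vartheta=\max(\gamma,1/t)$*

$$(1-C\vartheta^\alpha)\,e^{-C\gamma^{1+\sigma}t}\le\frac{S(t;u_0)}{h(u_0)\Psi(t)}\le1+C\vartheta^\alpha .\tag{1.4}$$

*On the ring, assume in addition that $u_0$ is continuously differentiable. Then $W(t)$ exists for large $t$, and uniformly for bounded $\gamma t$*

$$W(t)=\frac{h(u_0)}{\Gamma(\nu)}\,\frac{2\gamma}{1-e^{-2\gamma t}}\left[\frac{\gamma L}{\Delta(e^{2\gamma t}-1)}\right]^{\nu}\big(1+O(t^{-\alpha/2})\big).\tag{1.5}$$

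For one site and $\mu=0$ these formulas reduce to the long time behavior found in Ref. [3].

Section II sets up the model and derives bounds valid for all parameter values. Section III treats weak noise and completes the proof of Result 1. Section IV proves Result 2, and Section V discusses the consequences. Two estimates used in Section IV are proved in Appendices A and B.

## II. Model

On the graph, $(Au)_i=\sum_jD_{ij}(u_i-u_j)$ with $D_{ij}=D_{ji}\ge0$. A bar denotes the spatial average and $\|\cdot\|$ the maximum norm. We write $\langle X;\mathcal A\rangle$ for the expectation of $X$ restricted to the event $\mathcal A$. A number used as an initial condition denotes a flat profile.

Let $e_k$ be the eigenfunctions of $A$, with $\overline{e_ke_l}=\delta_{kl}$ and $e_0=1$. They are uniformly bounded, and $\sum_{k\ge1}1/a_k<\infty$. The noise is $\eta=\sqrt\varepsilon\sum_ke_k\dot B_k$ with independent Brownian motions $B_k$, and we write $B=B_0$.

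Subtracting the solution of the linear equation turns Eq. (1.1) into a pathwise equation with a locally Lipschitz nonlinearity. It therefore has a unique continuous mild solution up to $\tau$, and this solution is Markov [10].

We repeatedly use the *comparison principle*. Suppose $w$ is positive on $[0,t]$, starts below $u_0$, and solves Eq. (1.1) with the same noise and an additional nonpositive source. Then $\tau>t$ and $u\ge w$. This is the maximum principle for $u-w$, from which the noise cancels. In particular $S$ increases with $u_0$ and decreases with $\gamma$.

### A. The noiseless case

A flat profile of height $x$ vanishes at time

$$t_0(x)=\frac{1}{(2+\mu)\gamma}\log\Big(1+\frac{2\gamma}{\lambda}x^{2+\mu}\Big).$$

For a general profile, comparison gives $\tau\ge t_0(\min u_0)$. Averaging Eq. (1.1) and using the convexity of $g$ gives $\tau\le t_0(\bar u_0)$. The same two arguments organize the noisy problem.

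### B. The noisy case

The mean $m=\bar u$ satisfies

$$dm=-\big(\gamma m+\overline{g(u)}\big)dt+\sqrt\varepsilon\,dB,\qquad \overline{g(u)}\ge g(m)\ge\frac{\lambda_0}{2m}.\tag{2.1}$$

We compare it with the variable of Ref. [3],

$$dq=-\Big(\gamma q+\frac{\lambda_0}{2q}\Big)dt+\sqrt\varepsilon\,dB,\qquad q_0=x,\tag{2.2}$$

absorbed at zero at time $\tau_0$. Integration of the distribution found there gives

$$S_0(t,x)=\mathbf P(\tau_0>t)=\frac1{\Gamma(\nu)}\int_0^{x^2/2\varepsilon t_\gamma}y^{\nu-1}e^{-y}dy .$$

Consequently,

$$x^{2\nu}\Psi(t)\,e^{-x^2/2\varepsilon t_\gamma}\le S_0(t,x)\le x^{2\nu}\Psi(t),\qquad 0\le\partial_xS_0\le\frac{2\nu}{x}S_0 .\tag{2.3}$$

For $x=m_0$, Gronwall's inequality gives $m\le q$ as long as both processes survive. Hence $\tau\le\tau_0$, and for all parameter values

$$S(t;u_0)\le S_0(t,m_0)\le m_0^{2\nu}\Psi(t).\tag{2.4}$$

We also need that any height can be reached:

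$$\mathbf P(\tau>1,\ \min u_1\ge x)>0\quad\text{for every }x.\tag{2.5}$$

To see this, take a smooth, flat, positive path from $\min u_0$ to $x+1$. It solves Eq. (1.1) for a smooth flat forcing. Near this path the solution depends continuously on the noise-driven linear field, and every neighborhood of the corresponding linear field has positive probability by the Cameron–Martin theorem. Comparison then gives Eq. (2.5).

**Existence of $E$.** By Eq. (2.5) and comparison, $S(t+1;u_0)\ge c\,S(t;u_0')$ for any two profiles, with $c>0$ independent of $t$. We may thus take $u_0=1$.

The probabilities $p_n=\mathbf P(\tau>n,\ \min u_n\ge1)$ are positive and satisfy $p_{n+l}\ge p_np_l$. Thus $n^{-1}\log p_n$ converges.

Now add the constant $e^\gamma$ to the noise during $[n-1,n]$. Since $g$ decreases, this raises a surviving solution by at least 1 at time $n$. The Cameron–Martin formula and Hölder's inequality yield

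$$p_n\le S(n;1)\le C_\theta\,p_n^{\theta}\quad\text{for every }\theta<1 .$$

The limit $E$ therefore exists, and Eq. (2.4) shows that $E\ge2\nu\gamma$.

**Bounds on a graph.** For $\mu=0$ and any noise strength we have

$$\gamma\le E-\frac{\gamma\lambda L}{\Delta}\le L\gamma .\tag{2.6}$$

The left inequality is $E\ge2\nu\gamma$. For the right one, put $p=1+\lambda/\Delta$ and $\Pi=\prod_iu_i^p$. The generator $\mathcal L$ of Eq. (1.1) gives

$$\frac{\mathcal L\Pi}{\Pi}=-pL\gamma+p\sum_{i<j}D_{ij}\frac{(u_i-u_j)^2}{u_iu_j}\ge-pL\gamma .$$

The function $\Pi$ vanishes at time $\tau$, and $u$ lies below the Gaussian solution with $\lambda=0$. Hence $e^{pL\gamma t}\Pi(u_t)1_{\tau>t}$ is a submartingale. The moments of the Gaussian solution are bounded in time, so Hölder's inequality gives $\Pi(u_0)e^{-pL\gamma t}\le C_\theta S(t)^\theta$ for every $\theta<1$. This proves Eq. (2.6).

## III. Weak noise approach

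In this section $\gamma>0$ is fixed and $\varepsilon\to0$. The force $f$ is convex, with its minimum at

$$u_*=\Big[\frac{(1+\mu)\lambda}{2\gamma}\Big]^{1/(2+\mu)},\qquad f_*=\frac{2+\mu}{1+\mu}\gamma u_*,\qquad f_*f''(u_*)=\kappa .$$

### A. The tilted noise

We take $u_0=u_*$ and give the noise the constant mean $f_*$, which is just enough to hold the field at $u_*$. Averages in this tilted ensemble carry the subscript $*$. Set

$$y=\frac{u-u_*}{\sqrt\varepsilon},\qquad U(y)=\frac{f_*}{\varepsilon}\big[f(u_*+\sqrt\varepsilon\,y)-f_*\big].$$

The function $U$ is convex and nonnegative, $U(0)=U'(0)=0$, and $U''\to\kappa$ uniformly on bounded sets. In the tilted ensemble

$$\partial_ty=-Ay-\frac{\sqrt\varepsilon}{f_*}U(y)+\xi,\qquad \xi=\sum_ke_k\dot B_k .\tag{3.1}$$

The Cameron–Martin weight of the tilt is $\exp(-f_*B_t/\sqrt\varepsilon-f_*^2t/2\varepsilon)$. Eliminating $B_t$ by means of the spatial average of Eq. (3.1), we obtain the exact identity

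$$S(t)=e^{-f_*^2t/2\varepsilon}\Big\langle\exp\Big[-\frac{f_*}{\varepsilon}(m_t-u_*)-\int_0^t\overline{U(y)}\,ds\Big];\tau>t\Big\rangle_* .\tag{3.2}$$

It remains to show that $E-f_*^2/2\varepsilon$ tends to

$$E_0=\frac12\sum_kK_k,\qquad K_k=\sqrt{a_k^2+\kappa}-a_k .$$

The sum converges because $K_k\le\kappa/2a_k$.

### B. Long time bounds

**Upper bound on $E$.** For fixed $M$ and $T$ let

$$Z_\varepsilon=\inf_{\|y_0\|\le M}\Big\langle e^{-\int_0^T\overline{U(y)}ds};\ \tau>T,\ \|y_T\|\le M\Big\rangle_* .$$

The Markov property and Eq. (3.2) give $S(nT)\ge e^{-f_*^2nT/2\varepsilon-f_*M/\sqrt\varepsilon}Z_\varepsilon^n$. Thus $E-f_*^2/2\varepsilon\le-T^{-1}\log Z_\varepsilon$.

Let $Y$ solve $\partial_tY=-AY+\xi$ with $Y_0=y_0$. On the event that $\|Y_t-e^{-tA}y_0\|\le M'$ for $t\le T$, Eq. (3.1) shows that for small $\varepsilon$ the field survives and $\|y-Y\|=O(\sqrt\varepsilon)$. This holds uniformly in $y_0$. Letting $\varepsilon\to0$ and then $M'\to\infty$,

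$$\liminf Z_\varepsilon\ge\inf_{\|y_0\|\le M}\Big\langle e^{-\frac\kappa2\int_0^T\overline{Y^2}ds};\ \|Y_T\|\le M-1\Big\rangle .\tag{3.3}$$

Put $Q(y)=\frac12\sum_kK_ky_k^2$, where $y_k$ are the mode amplitudes. Since $K_k^2+2a_kK_k=\kappa$, the ground state transformation, applied mode by mode, rewrites the average in Eq. (3.3) as

$$e^{-E_0T-Q(y_0)}\big\langle e^{Q(\hat Y_T)};\ \|\hat Y_T\|\le M-1\big\rangle .$$

Here the modes of $\hat Y$ are Ornstein–Uhlenbeck processes with rates $a_k+K_k\ge\sqrt\kappa$.

The mean of $\hat Y_T$ tends to zero in the maximum norm as $T\to\infty$, uniformly for $\|y_0\|\le M$. Its centered part has an expected norm bounded independently of $T$ and $M$. We may therefore fix $M$ so that the last average is at least $1/2$ for all large $T$. Since $Q(y_0)\le\sqrt\kappa M^2/2$, the limit $T\to\infty$ gives

$$\limsup_{\varepsilon\to0}\,(E-f_*^2/2\varepsilon)\le E_0 .$$

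**Lower bound on $E$.** Here the field must be controlled also where it is far from $u_*$. Convexity allows us to do this with finitely many modes.

Let $J$ be a Fejér average on the ring, or the identity on the graph. It preserves positivity, constants and spatial averages, and $Je_k=j_ke_k$ with finitely many nonzero $j_k$. Jensen's inequality gives $\overline{U(y)}\ge\overline{U(Jy)}$. Put $\rho^2=\overline{(Jy)^2}$.

Fix $0<\theta<1$ and define

$$K_k'=\sqrt{a_k^2+\theta\kappa j_k^2}-a_k,\qquad E'=\frac12\sum_kK_k',\qquad \psi=\exp\Big(-\frac12\sum_kK_k'y_k^2\Big).$$

The linear part of Eq. (3.1) multiplies $\psi$ by $\theta\kappa\rho^2/2-E'$. The gradient of $\psi$ is bounded and involves finitely many modes. Since $U\ge0$, the nonlinear part contributes at most $C\sqrt\varepsilon\,\overline{U(y)}$. For $\delta>0$ the tilted generator thus satisfies

$$\big(\mathcal L_*-\overline{U}\big)(\psi+\delta)\le\Big(\frac{\theta\kappa\rho^2}{2}-E'\Big)\psi-\Big(1-\frac{C\sqrt\varepsilon}{\delta}\Big)\overline{U}\,(\psi+\delta).\tag{3.4}$$

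For any fixed $\delta$ and $R$, and small enough $\varepsilon$, we have

$$\Big(1-\frac{C\sqrt\varepsilon}{\delta}\Big)\overline{U(y)}\ge V:=\frac{\theta\kappa}{2}\rho\min(\rho,R).$$

For $\rho\le R$ this follows from $U''\to\kappa$, because $Jy$ lies in a bounded finite dimensional set. For $\rho>R$ it follows by convexity along the ray through $Jy$.

Given $0<b<E'$, we now choose $\delta$ and $R$ so that

$$\Big(\frac{\theta\kappa\rho^2}2-V-b\Big)\psi+(E'-b-V)\,\delta\le0 .\tag{3.5}$$

Define $\rho_0$ by $\theta\kappa\rho_0^2/2=E'+1$, and take $\delta=(b/E')\min_{\rho\le\rho_0}\psi$. Then take $R\ge\rho_0$ so large that $\theta\kappa\rho^2\psi/2\le\delta$ for $\rho\ge R$. There are three ranges:

- For $\rho\le\rho_0$, the first term in Eq. (3.5) is $-b\psi$ and the second is at most $b\psi$.
- For $\rho_0\le\rho\le R$, both terms are negative.
- For $\rho\ge R$, the first term is at most $\delta$ and the second is at most $-\delta$.

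By Eqs. (3.4) and (3.5), the process $(\psi+\delta)\exp[(E'-b)t-\int_0^t\overline U\,ds]\,1_{\tau>t}$ is a supermartingale. Hence

$$\big\langle e^{-\int_0^t\overline Uds};\tau>t\big\rangle_*\le\frac{1+\delta}{\delta}\,e^{-(E'-b)t}.$$

As $m_t>0$ in Eq. (3.2), we obtain $E-f_*^2/2\varepsilon\ge E'-b$ for small $\varepsilon$. Finally, let $b\to0$, $\theta\to1$ and $j_k\to1$, so that $E'\to E_0$. This completes the proof of Result 1.

### C. Discussion

For $\mu=0$ we have $f_*^2=2\gamma\lambda$ and $\kappa=4\gamma^2$, so that

$$E=\gamma\Big(1+\frac{\lambda L}{\Delta}\Big)+\frac12\sum_{k\ge1}\Big(\sqrt{a_k^2+4\gamma^2}-a_k\Big)+o(1).\tag{3.6}$$

The point $u_*$ is the hyperbolic fixed point in the phase space analysis of Ref. [3]. The zero-point energy of the uniform mode is $\gamma$, which is exactly the part of the rate that this leading order analysis leaves out. The remaining sum has no counterpart for one variable.

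On a graph, Eq. (1.3) has the form of the familiar harmonic approximation to a ground state energy [11]. Gaussian corrections around optimal paths are also known in general settings [12]. The bounds above justify the correction for a field with a singular absorbing force, with $t\to\infty$ taken before $\Delta\to0$.

## IV. Exact asymptotic solution

The noise strength is now fixed and $\gamma$ is small or zero. The constants $C$ and $c$ may depend on $u_0$ and the fixed parameters, but not on $t$, $\gamma$, or the auxiliary parameters $x$, $T$, $N$.

The idea is that a surviving field rises to a great height, where it is nearly flat. Its early history then enters only through an amplitude. Harmonic functions play the same role for one dimensional chains [6].

Let $z$ solve $\partial_tz=-Az+\eta-\bar\eta$ with $z_0=0$. It is independent of $B$. It differs from a stationary continuous Gaussian field by the heat flow of that field's initial value. Fernique's theorem therefore gives, uniformly in $n$,

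$$\mathbf P\Big(\max_{n\le s\le n+1}\|z_s\|>r\Big)\le Ce^{-cr^2}.\tag{4.1}$$

### A. A high flat profile

Put $\beta=1/(2+\mu)$ for $\mu>0$ and $\beta=1/4$ for $\mu=0$, and let $\sigma=1/2-\beta>0$. In Appendix A we prove that there is an $x_1$ such that, for $x_1\le x\le1/\gamma$ and all $t>0$,

$$S(t;x)\ge S_0(t,x-2x^\beta)\exp\big[-Cx^{-\sigma}-C\gamma^\sigma(1+\gamma t)\big].\tag{4.2}$$

Combining this with Eq. (2.3) and $t_\gamma\ge t$, we have for every $x>0$

$$S(t;x)\ge\Lambda\,\chi(x),\tag{4.3}$$

where

$$\Lambda=\Psi(t)e^{-C\gamma^\sigma(1+\gamma t)},\qquad \chi(x)=\big(x^{2\nu}-Cx^{2\nu-\sigma}-C\vartheta x^{2\nu+2}\big)_+ .$$

The constant is taken so large that $\chi$ vanishes outside $[x_1,1/\gamma]$.

### B. The amplitude

For the *undamped* field define

$$H(T)=\langle m_T^{2\nu};\tau>T\rangle,\qquad H_-(T)=\langle(\min u_T)^{2\nu};\tau>T\rangle .$$

By Eq. (2.1), the drift of $m^{2\nu}$ is $2\nu m^{2\nu-1}(\lambda_0/2m-\overline{g(u)})\le0$. Thus $H$ decreases, and we set

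$$h(u_0)=\lim_{T\to\infty}H(T).\tag{4.4}$$

**Flatness of the surviving field.** We claim that for every $T\ge1$ there is a $T'\in[T,2T]$ with

$$H(T')-H_-(T')\le CT^{-1/4}.\tag{4.5}$$

The difficulty is that the singular force might keep a narrow dip open while the mean is large. We rule this out by bounding the total action of the force.

Let $m^*=m_0+\sqrt\varepsilon\max_{s\le2T}B_s$. Equation (2.1) shows that, for $t\le 2T$ and $t<\tau$,

$$m_t+\int_0^t\overline{g(u)}\,ds\le m^* .\tag{4.6}$$

The deviation $v=u-m$ is given by

$$v_t=e^{-tA}(u_0-m_0)-\int_0^te^{-(t-s)A}\big(g(u_s)-\overline{g(u_s)}\big)ds+z_t .$$

For any $w$ we have $\|e^{-tA}(w-\bar w)\|\le C\,\overline{|w|}\sum_{k\ge1}e^{-a_kt}$, and the sum is integrable over $t>0$. Hence

$$\int_0^{\min(2T,\tau)}\|v_t\|\,dt\le Cm^*+\int_0^{2T}\|z_t\|\,dt .$$

Since $2\nu\ge1$, we also have $m^{2\nu}-(\min u)^{2\nu}\le2\nu m^{2\nu-1}\|v\|$. Therefore

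$$\frac1T\int_T^{2T}(H-H_-)\,dt\le\frac CT\Big\langle(m^*)^{2\nu-1}\Big(m^*+\int_0^{2T}\|z_t\|dt\Big);\tau>T\Big\rangle .$$

By Eq. (4.1), the quantity inside the average has $L^{4\nu}$ norm at most $CT^{\nu+1/2}$. By Eq. (2.4), $S(T)^{1-1/4\nu}\le CT^{-\nu+1/4}$. Hölder's inequality now gives Eq. (4.5).

**Upper bound on $S$.** We apply the Markov property at $T'$, then Eq. (2.4), and finally bound the damped field by the undamped one. This gives

$$S(t)\le H(T')\Psi(t-T')\le H(T')\Psi(t)\,e^{CT\vartheta},\qquad T'\le t/2,\tag{4.7}$$

where we used $d\log t_\gamma/dt\le1/t+2\gamma$.

**Lower bound on $S$.** The Markov property, comparison, and Eq. (4.3) give

$$S(t)\ge\Lambda\,\langle\chi(\min u_{T'});\tau>T'\rangle .$$

We first remove the damping from this average. Before $\tau$, the field lies between zero and the solution with $\gamma=\lambda=0$. That solution has $p$th moments of its norm bounded by $C_pT^{p/2}$ up to time $2T$.

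By Girsanov's theorem, the relative entropy of the damped and undamped laws, stopped at $\min(T',\tau)$, is at most

$$\frac{\gamma^2}{2\varepsilon}\Big\langle\int_0^{\min(T',\tau)}\overline{u^2}\,ds\Big\rangle\le C\gamma^2T^2 .$$

Their total variation distance is then at most $C\gamma T$, by Pinsker's inequality. Since $0\le\chi(x)\le x^{2\nu}$, the Cauchy–Schwarz inequality shows that removing the damping changes the average by at most $CT^\nu(\gamma T)^{1/2}$.

For the undamped field, Hölder's inequality gives

$$\langle m_{T'}^{2\nu-\sigma};\tau>T'\rangle\le CS(T')^{\sigma/2\nu}\le CT^{-\sigma/2},$$

and $\langle m_{T'}^{2\nu+2};\tau>T'\rangle\le CT^{\nu+1}$. Together with Eq. (4.5), this yields

$$S(t)\ge\Lambda\big[H(T')-CT^{-\sigma/2}-C\vartheta^{1/2}T^{\nu+1}\big].\tag{4.8}$$

**Matching the bounds.** Take $\gamma=0$ and let $t\to\infty$. Equation (4.7) gives $\limsup S/\Psi\le h$. Equation (4.8) then gives

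$$h\le H(T')\le h+CT^{-\sigma/2}.$$

Moreover, Eqs. (2.5) and (4.2) show that $\liminf S/\Psi>0$, so $h>0$.

For general $\gamma$ we insert $T=\vartheta^{-1/(4\nu+4)}$ in Eqs. (4.7) and (4.8). This proves Eq. (1.4) with $\alpha=\sigma/(8\nu+8)$.

### C. The first-passage-time distribution

An asymptotic formula for $S$ cannot simply be differentiated. We obtain the necessary regularity from detailed balance, which provides analyticity in time, as in the theory of heat kernels [13].

In Appendix B we prove the following. For large $t$, $\gamma\le1$, and every integer $N\ge\log t$, there is a function $S_N(\zeta)$, analytic for $\operatorname{Re}\zeta>t/2$, such that

$$|S_N(\zeta)|\le e^{CN},\qquad |S(r)-S_N(r)|\le Ce^{-N}\quad\text{for }t\le r\le2t .\tag{4.9}$$

Write $|\varphi|_t$ for the maximum of $|\varphi|$ on $[t,2t]$. The Landau–Kolmogorov inequality states that for $n\ge2$

$$t|\varphi'|_t\le C_n\Big[|\varphi|_t+|\varphi|_t^{1-1/n}\big(t^n|\varphi^{(n)}|_t\big)^{1/n}\Big].\tag{4.10}$$

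Cauchy's estimate gives $t^n|S_N^{(n)}|_t\le C_ne^{CN}$.

First apply Eq. (4.10) to $\varphi=S_{N+1}-S_N$. For a sufficiently large fixed $n$ it gives $t|\varphi'|_t\le Ce^{-N/2}$. Summing over $N\ge N_0=\lceil(2\nu+2)\log t\rceil$, we find that $S$ is continuously differentiable on $[t,2t]$ and that

$$t|S'-S_{N_0}'|_t\le Ct^{-\nu-1}.$$

Next take $\varphi=S_{N_0}-h\Psi$, with $\gamma t$ bounded. Equations (1.4) and (4.9) give $|\varphi|_t\le Ct^{-\nu-\alpha}$. Also $t^n|\varphi^{(n)}|_t\le C_nt^{C}$, with an exponent independent of $n$. For large $n$, Eq. (4.10) yields $t|\varphi'|_t\le Ct^{-\nu-\alpha/2}$.

Since $-\Psi'(t)\ge ct^{-\nu-1}$ in this range, we conclude that $W=-h\Psi'\,[1+O(t^{-\alpha/2})]$. This is Eq. (1.5), and Result 2 is proved.

## V. Discussion and conclusion

In the window $1\ll t\ll1/\gamma$, Eq. (1.5) gives

$$W(t)\propto t^{-3/2-\lambda L/2\Delta}\quad(\mu=0),\qquad W(t)\propto t^{-3/2}\quad(\mu>0).$$

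Beyond the cross-over, Eq. (1.4) gives $E=2\nu\gamma\,[1+O(\gamma^\sigma)]$.

For weak damping, the single reaction coordinate assumed in Refs. [1,3] is thus justified for the model (1.1). The correct coordinate is the spatial mean, with noise strength $\Delta/L$. Although one point suffices for absorption, survival requires the whole field to stay up, and the logarithmic exponent grows with $L$. For instance, at $\gamma=\mu=0$ the mean singularity time is finite precisely when $\lambda L>\Delta$.

The exponent does not depend on the coupling between the sites, provided the system is connected. Uncoupled sites would have the survival exponent $L/2+\lambda L/2\Delta$, and any coupling that connects them replaces $L/2$ by $1/2$. For $\mu>0$ the singular force affects only the amplitude in the limit considered. The weak damping rate is then $\gamma$ to leading order, for every $\lambda$ and $L$.

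At fixed damping, the mean alone no longer determines the rate. The spatial modes add the sum in Eq. (3.6), which remains finite as the noise vanishes. On a long ring the zero-point term of Eq. (1.3) is extensive:

$$E_0\simeq\frac{\Gamma(1/4)^2}{12\pi^{3/2}}\,\frac{\kappa^{3/4}L}{\sqrt D}.$$

The results have limits. The amplitude $h$ is characterized by Eq. (4.4) but is not given in closed form. The pointwise formula for $W$ is proved for bounded $\gamma t$, and at later times our statements concern $S$. The error estimates are neither optimal nor uniform in $L$. Hydrodynamic equations with inertia or conserved mass lack the comparison principle used here and remain to be treated.

## Appendix A: Survival from a high flat profile

We prove Eq. (4.2) by placing a single variable above a slowly moving barrier. Treating a moving boundary by a change of drift is classical for Brownian motion [14]. Let

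$$b(s)=\big(x+\min(s,1/\gamma)\big)^\beta,\qquad r(s)=2b'+3\gamma b+g(b)\,1_{\mu>0}.$$

For $\mu>0$ our choice of $\beta$ satisfies $\beta(1+\mu)=1-\beta$. Using $\gamma x\le1$, we obtain in all cases

$$0\le r(s)\le C\big[(x+s)^{-1/2-\sigma}+\gamma^{1/2+\sigma}\big].\tag{A1}$$

Let $y$ solve Eq. (2.2) with the additional drift $-r(s)$, starting from $x'=x-2x^\beta$. Let $\mathcal Z$ be the event that $\|z_s\|\le b(s)$ for all $s\le t$.

On $\mathcal Z$, and while $y>0$, the field $w=y+z+2b$ satisfies $y+b\le w\le y+3b$. Consequently

$$f(w)\le\gamma y+\frac{\lambda_0}{2y}+r-2b' .$$

Thus $w$ is a positive subsolution of Eq. (1.1) with $w_0=x$. As $y$ and $z$ are independent,

$$S(t;x)\ge\mathbf P(\mathcal Z)\,\mathbf P(y\text{ survives up to }t).\tag{A2}$$

**The first factor.** The Gaussian correlation inequality [15] states that, for a centered Gaussian measure, the probability of an intersection of symmetric convex sets is at least the product of their probabilities. With Eq. (4.1), and $x_1$ large, it gives

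$$\mathbf P(\mathcal Z)\ge\prod_{0\le n\le t}\big(1-Ce^{-cb(n)^2}\big)\ge\exp\big(-Cx^{-\sigma}-C\gamma^{1+\sigma}t\big).\tag{A3}$$

**The second factor.** Let $q$ solve Eq. (2.2) from $x'$. The Cameron–Martin formula and Jensen's inequality give

$$\mathbf P(y\text{ survives up to }t)\ge S_0(t,x')\exp\Big[-\frac1{2\varepsilon}\int_0^tr^2ds-\frac1{\sqrt\varepsilon}\Big\langle\int_0^tr\,dB\,\Big|\,\tau_0>t\Big\rangle\Big].$$

The martingale $S_0(t-s,q_s)1_{\tau_0>s}$ has differential $\sqrt\varepsilon\,\partial_xS_0\,dB$ before absorption. Itô's isometry and Eq. (2.3) therefore give

$$\frac1{\sqrt\varepsilon}\Big\langle\int_0^tr\,dB\,\Big|\,\tau_0>t\Big\rangle\le2\nu\int_0^tr(s)\,\langle q_s^{-1}\,|\,\tau_0>t\rangle\,ds .$$

Because $S_0(t-s,q)$ increases with $q$, replacing the condition $\tau_0>t$ by $\tau_0>s$ can only increase the average of $q_s^{-1}$.

By the exact solution of Ref. [3], the density of a surviving $q_s$ is proportional to

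$$q\,e^{-q^2/2\ell^2}\,\big[q^{-\nu}I_\nu(kq)\big],\qquad \ell^2=\frac{\varepsilon(1-e^{-2\gamma s})}{2\gamma},$$

where $k>0$ does not depend on $q$. The bracket is an increasing function of $q$, so dropping it again increases the average of $q^{-1}$. Hence

$$\langle q_s^{-1}\,|\,\tau_0>t\rangle\le\frac{\sqrt{\pi/2}}{\ell}\le C\big(s^{-1/2}+\gamma^{1/2}\big).$$

Finally, Eq. (A1) gives

$$\int_0^t\big[r^2+r\,(s^{-1/2}+\gamma^{1/2})\big]ds\le Cx^{-\sigma}+C\gamma^\sigma(1+\gamma t).$$

Together with Eqs. (A2) and (A3), this proves Eq. (4.2).

## Appendix B: Analytic approximation of the survival probability

We prove Eq. (4.9). Let $\pi_0$ be Lebesgue measure for the mean, multiplied by independent centered Gaussian laws of variance $\varepsilon/2a_k$ for the other modes. On positive profiles define $\pi=e^{-\overline{F(u)}/\varepsilon}\pi_0$, where

$$F=\gamma u^2+\lambda\log u\quad(\mu=0),\qquad F=\gamma u^2-\frac{\lambda}{\mu u^\mu}\quad(\mu>0).$$

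A gradient equation with a confining Lipschitz force and additive white noise is reversible with respect to its Gibbs measure [10]. Modify $f$ outside $[\delta,1/\delta]$ to obtain such a force, and kill the field when it leaves this interval. The killing condition is invariant under time reversal.

Letting $\delta\to0$, we see that the semigroup $P_r$ of Eq. (1.1), killed at $\tau$, consists of symmetric contractions on $L^2(\pi)$. By the spectral theorem it extends to contractions $P_\zeta$, analytic for $\operatorname{Re}\zeta>0$.

Neither the initial point mass nor the constant function 1 need belong to $L^2(\pi)$. We approximate each of them.

**The initial condition.** Put $d=\frac12\min u_0$ and $s=c_1/N^2$. Let $R$ be the Girsanov density on $[0,s]$ of the field relative to the free field with $f=0$, both stopped on leaving $[d,\|u_0\|+d]$. Let $\mathcal G$ be the event that $u$ stays in this interval up to time $s$ and that $R\le e$.

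The force is bounded in the interval. An exit in a short time therefore requires the noise-driven linear field to exceed $d/2$ in norm. On $[0,s]$ that field has variance at most $C\sqrt s$, and its expected maximum tends to zero with $s$. Borell's inequality bounds the exit probability by $Ce^{-c/\sqrt s}$.

Furthermore, $\log R$ is $O(s)$ plus a martingale of quadratic variation $O(s)$, so $\mathbf P(R>e)\le Ce^{-c/s}$. For small $c_1$ we thus have $\mathbf P(\mathcal G^c)\le Ce^{-N}$.

On $\mathcal G$, the law of $u_s$ has a density $\varrho$ with respect to $\pi$. It satisfies $\varrho\le Cp_s(u_0,\cdot)$, where $p_s$ is the free transition density with respect to $\pi_0$. On the support of $\varrho$, the measures $\pi$ and $\pi_0$ are comparable. Hence $\|\varrho\|_{L^2(\pi)}^2\le Cp_{2s}(u_0,u_0)$. Mehler's formula gives

$$p_{2s}(u_0,u_0)=\frac1{\sqrt{4\pi\varepsilon s}}\prod_{k\ge1}\frac{\exp\big[2a_ku_{0,k}^2/\varepsilon(1+e^{2a_ks})\big]}{\sqrt{1-e^{-4a_ks}}}\le e^{C/\sqrt s}.$$

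Here we used $\sum_ka_ku_{0,k}^2<\infty$, which holds for continuously differentiable $u_0$. Thus $\|\varrho\|_{L^2(\pi)}\le e^{CN}$.

**The final condition.** Let $\Omega$ be the set of positive profiles with $\bar u\le Nt$ and $\overline{g(u)}\le8N$. Since $-F\le C(1+g)$, we have $\pi(\Omega)\le Nt\,e^{CN}$. Define

$$\phi(u)=\Big\langle1-\exp\Big(-N\int_0^{t/4}1_\Omega(u_r)\,dr\Big);\ \tau>t/4\Big\rangle_u ,$$

where the subscript indicates the initial profile. Then $0\le\phi\le N\int_0^{t/4}P_r1_\Omega\,dr$. For $N\ge\log t$ this gives

$$\|\phi\|_{L^2(\pi)}\le Nt\,\pi(\Omega)^{1/2}\le e^{CN}.$$

**The approximation.** We set

$$S_N(\zeta)=\int\varrho\;P_{\zeta-s-t/4}\,\phi\;d\pi .$$

This function is analytic and bounded by $e^{CN}$ for $\operatorname{Re}\zeta>t/2$. For $t\le r\le2t$, the Markov property gives

$$0\le S(r)-S_N(r)\le\mathbf P(\mathcal G^c)+\Big\langle\exp\Big(-N\int_{r-t/4}^r1_\Omega(u_{r'})\,dr'\Big);\tau>r\Big\rangle .$$

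Equation (4.6) also holds with damping, and we use it with $T=t$. Except with probability $Ce^{-N}$ we have $m^*\le Nt$. In that case a surviving field has mean at most $Nt$, and it spends a total time of at most $t/8$ with $\overline{g(u)}>8N$.

The field therefore spends at least $t/8$ of the interval $[r-t/4,r]$ in $\Omega$. The last average is at most $Ce^{-N}+e^{-Nt/8}$, which proves Eq. (4.9).
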